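\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\Mod{\operatorname{Mod}}
\newcommand\EP{\operatorname{EP}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}
\newcommand\Conf{\operatorname{Conf}}
\newcommand\He{\operatorname{He}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ch{\operatorname{ch}}
\newcommand\Rea{\operatorname{Re}}
\newcommand\Ima{\operatorname{Im}}
\newcommand\bbQ{\mathbb{Q}}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\cO{\mathcal{O}}
\newcommand\cM{\mathcal{M}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Euler characteristics of nonorientable mapping class groups}
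\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_g$ be the closed nonorientable surface of genus $g\ge 3$. We
compute the ordinary Euler characteristic of its mapping class group,
with any number of marked points. We find the asymptotics in $g$, also
for even $g$, where the virtual Euler characteristic is zero. As an
application, we obtain superexponential growth of the rational
cohomology of moduli spaces of real algebraic curves.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{}
A mapping class group has two Euler characteristics. The virtual one is
a rational number, multiplicative in extensions. The ordinary one is
the alternating sum of the rational Betti numbers, and it is the one
that gives lower bounds for the cohomology. For closed oriented
surfaces Harer and Zagier \cite{HZ} computed both, showed that they are
asymptotically equal, and concluded that the moduli space $\cM_h$ of
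complex curves has a great deal of unstable cohomology. Any number of
marked points was allowed by Bini and Harer \cite{BH}, and the action
of the symmetric group was determined by Gorsky \cite{Go}. Borinsky and
Vogtmann \cite{BV} have carried out the same program for moduli of
graphs.

For nonorientable surfaces, or equivalently for real algebraic curves,
the virtual Euler characteristic was found by Goulden, Harer and
Jackson \cite{GHJ}, and the stable rational cohomology by Wahl
\cite{W}. To our knowledge the ordinary Euler characteristic has not
been computed, and the growth of the Betti numbers has remained open.
The method of \cite{HZ} cannot have the same outcome here, since the
virtual Euler characteristic vanishes in every even genus.

This paper gives a closed formula for the ordinary Euler
characteristic, and its asymptotics in both parities. We first fix
notation, and then describe the results.

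\subsection{}
Surfaces are compact and connected unless stated otherwise. For a
surface $\Sigma$, let $\Mod(\Sigma,k)$ be the group of isotopy classes
of homeomorphisms which preserve a set of $k$ interior points, and let
$\Mod(\Sigma)=\Mod(\Sigma,0)$. Homeomorphisms may reverse an
orientation, and neither they nor the isotopies are required to fix the
boundary. Let $N_g$ be the connected sum of $g$ projective planes. For
$g\ge3$ we set
\[
G_{g,k}=\Mod(N_g,k).
\]
The quotient of a nondividing real curve of genus $g+k-1$ with $k$
ovals by complex conjugation is $N_g$ with $k$ holes. The moduli space
of these curves is the quotient of a contractible Teichm\"uller space
by a proper action of $G_{g,k}$. So its rational cohomology is
$H^*(G_{g,k},\bbQ)$.

We write $\chi$ for the Euler characteristic of a space or an orbifold,
and for the virtual Euler characteristic of a group. The ordinary Euler
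characteristic is denoted by
\[
\EP(G,V)=\sum_i(-1)^i\dim H^i(G,V),\qquad \EP_{g,k}=\EP(G_{g,k},\bbQ).
\]
For $m\ge1$, let
\begin{equation}\label{eq:b}
b_m=\frac{B_{m+1}}{m(m+1)}
=\frac{2\,(m-1)!\,\zeta(m+1)}{(2\pi)^{m+1}}\,\sin\frac{\pi m}{2}
\end{equation}
be the coefficients of Stirling's series; the $B_i$ are the Bernoulli
numbers. The theorem of \cite{HZ} says that the orientation preserving
mapping class group of the closed orientable surface of genus $h\ge2$
has virtual Euler characteristic
\begin{equation}\label{eq:HZ}
\frac{B_{2h}}{2h(2h-2)}.
\end{equation}
In our conventions, the corresponding result of \cite{GHJ} is
\begin{equation}\label{eq:GHJ}
\chi(G_{g,0})=\tfrac12(1-2^{g-2})\,b_{g-2}.
\end{equation}

\subsection{Odd Genus Case}
Fix $k\ge0$. If $g$ is odd, then \eqref{eq:GHJ} is nonzero, and we show
that the two Euler characteristics are asymptotically equal:
\begin{equation}\label{eq:odd}
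\EP_{g,k}=(-1)^{k+(g-1)/2}\,\frac{(g+k-3)!}{2\,k!\,\pi^{g-1}}\,
\big(1+O(2^{-g})\big).
\end{equation}

\subsection{Even Genus Case}
If $g$ is even, then $\chi(G_{g,k})=0$. The main term now comes from
the involutions of $N_g$. Their contributions have both signs, and no
single conjugacy class dominates. Let $\He_k$ be the Hermite
polynomials, defined by $e^{xq-q^2/2}=\sum_k\He_k(x)q^k/k!$, and put
\[
\xi=\frac{(1-i)\sqrt\pi}{2},\qquad
\theta_g=\frac{\pi g}{4}-\frac{\sqrt{\pi g}}{2}-\frac{\pi}{8}.
\]
We show that for fixed $k$ and even $g$,
\begin{equation}\label{eq:even}
\EP_{g,k}=-\frac{(g/2-2)!\;g^{k/2}\,e^{\sqrt{\pi g}/2}}{2\,k!\,\pi^{g/2}}
\Big(\Rea\big(\He_k(\xi)e^{i\theta_g}\big)+O(g^{-1/2})\Big).
\end{equation}
Thus the Euler characteristic is of superexponential size, and its sign
is not a periodic function of the genus.

\subsection{Summary}
In Section \ref{s:traces} we write $\EP_{g,k}$ as a sum over the
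conjugacy classes of periodic elements of $\Mod(N_g)$. This rests on a
formula of Brown \cite{Br}, used as in \cite{HZ} and \cite{Go}.

The quotient of $N_g$ by a periodic map can have any number of mirror
circles. This is the main difference from the oriented case. In Section
\ref{s:virtual} we sum the virtual Euler characteristics over all
bordered surfaces with a given value of $\chi$. In Section
\ref{s:classes} we show that the number of cyclic covers of a bordered
quotient depends only on its cone points and on $\chi$. So these sums
are all that is needed.

The exact formula is Theorem \ref{t:main} in Section \ref{s:formula}.
It holds for all $g\ge3$ and $k\ge0$, and includes the action of the
symmetric group $S_k$. The same theorem gives the Lefschetz number of
complex conjugation on $\cM_{h,k}/S_k$ for $h\ge2$.

Section \ref{s:asymptotics} proves \eqref{eq:odd} and \eqref{eq:even}.
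The consequence for Betti numbers is Corollary \ref{c:betti}: for fixed
$k$, the total Betti number of $G_{g,k}$ is $g^{g}e^{O(g)}$ for odd
$g$, and at least $g^{g/2}e^{-O(g)}$ for even $g$. The statement for
even $g$ has two limitations. We do not know that the exponent $g/2$ is
sharp. And when $k=0$ we must exclude a sparse set of genera, those for
which $\cos\theta_g$ is very small. No genera are excluded when
$k\ge1$.

\section{Euler characteristics as sums of traces}\label{s:traces}

Let $X$ be a closed surface with $\chi(X)<0$, and let $G=\Mod(X)$. A
sum over $(\gamma)$ runs over the conjugacy classes of elements of
finite order in $G$, and $Z(\gamma)$ is the centralizer of $\gamma$.

\subsection{General coefficients}
We recall some standard facts. The group $G$ acts properly on the
Teichm\"uller space of $X$. An element $\gamma$ of finite order is
represented by an isometry of a hyperbolic metric \cite{Ke}, which we
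also call $\gamma$. Its fixed set in Teichm\"uller space is the
Teichm\"uller space of the quotient orbifold, hence a cell \cite{MS}.
The thick part of Teichm\"uller space is an equivariant deformation
retract with compact quotient; see \cite{I} and \cite{JW}. (The
retraction can be chosen to commute with orientation reversing classes
too. For nonorientable $X$ one restricts the retraction for the
orientation cover to the fixed set of the deck transformation.)

So $G$ acts on a simplicial complex $E$ with finitely many orbits of
simplices, each stabilizer $G_\sigma$ is finite and fixes $\sigma$
pointwise, and $E^\gamma$ is contractible for every $\gamma$ of finite
order.

\begin{proposition}[Brown \cite{Br}]\label{p:brown}
For a finite-dimensional $\bbQ G$-module $V$,
\[
\EP(G,V)=\sum_{(\gamma)}\chi(Z(\gamma))\tr(\gamma,V).
\]
\end{proposition}
\begin{proof}
The equivariant cochains on $E$ compute $H^*(G,V)$. Therefore
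\[
\EP(G,V)=\sum_{\sigma\bmod G}(-1)^{\dim\sigma}\dim V^{G_\sigma}
=\sum_{\sigma\bmod G}\frac{(-1)^{\dim\sigma}}{|G_\sigma|}
\sum_{\gamma\in G_\sigma}\tr(\gamma,V).
\]
This is a sum over the $G$-orbits of pairs $(\sigma,\gamma)$ with
$\gamma\in G_\sigma$, each weighted by the inverse of the order of its
stabilizer. The pairs with a given $\gamma$ contribute $\tr(\gamma,V)$
times the orbifold Euler characteristic of $E^\gamma/Z(\gamma)$, which
is $\chi(Z(\gamma))$.
\end{proof}

\subsection{Marked points}
Let $u_1,u_2,\dots$ be variables with $\deg u_j=j$.

\begin{definition}\label{d:monomial}
For a periodic isometry $\gamma$ of $X$, let $X_j$ be the set of points
of exact period $j$. We set
\[
\chi_j(\gamma)=\chi(X_j/\langle\gamma\rangle),\qquad
u^\gamma=\prod_j u_j^{\chi_j(\gamma)}.
\]
\end{definition}

The components of $X_j$ are points, circles or open surfaces. It
follows that $u^\gamma$ is a Laurent monomial of degree $\chi(X)$.

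Let $P_k$ be the kernel of $\Mod(X,k)\to S_k$. The virtual $S_k$-module
$\sum_i(-1)^iH^i(P_k,\bbQ)$ has a Frobenius characteristic, which we
denote by $\ch_k(X)$. It is a polynomial in the power sums
$p_1,p_2,\dots$. The substitution $p_j=q^j$ takes $\ch_k(X)$ to
$\EP(\Mod(X,k),\bbQ)\,q^k$. The next statement is proved in \cite{Go}
for oriented surfaces.

\begin{proposition}\label{p:marked}
With this notation,
\[
\sum_{k\ge0}\ch_k(X)=\sum_{(\gamma)}\chi(Z(\gamma))
\prod_j(1+p_j)^{\chi_j(\gamma)}.
\]
\end{proposition}
\begin{proof}
Let $\Conf_k(X)$ be the ordered configuration space; it is aspherical.
By the Birman sequence, $P_k$ is an extension of $G$ by
$\pi_1\Conf_k(X)$. Apply Proposition \ref{p:brown} to the
$S_k$-isotypic parts of the Hochschild--Serre spectral sequence. We
find that the Lefschetz number of $\tau\in S_k$ on $H^*(P_k,\bbQ)$ is
$\sum_{(\gamma)}\chi(Z(\gamma))L(\gamma,\tau)$, where $L(\gamma,\tau)$
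is the Lefschetz number of $(\gamma,\tau)$ on $\Conf_k(X)$.

The map $(\gamma,\tau)$ has finite order, so $L(\gamma,\tau)$ is the
Euler characteristic of its fixed set. If $\tau$ has $k_j$ cycles of
length $j$, this set is a covering of degree $\prod j^{k_j}$ of
$\prod_j\Conf_{k_j}(X_j/\langle\gamma\rangle)$. The centralizer of
$\tau$ has order $\prod j^{k_j}k_j!$. So it is enough to know that
\[
\sum_{k\ge0}\chi(\Conf_k(Y))\frac{p^k}{k!}=(1+p)^{\chi(Y)}
\]
for $Y=X_j/\langle\gamma\rangle$. Both sides are multiplicative under
disjoint unions. The identity is clear for a point. For a surface it
follows by forgetting the points one at a time. For a circle both sides
are $1$, because rotations act freely on $\Conf_k$ when $k\ge1$.
\end{proof}

\section{Virtual Euler characteristics}\label{s:virtual}

\subsection{}
For any surface $\Sigma$ and any integer $r\ge0$ with $r>\chi(\Sigma)$,
let
\[
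v_\Sigma(r)=r!\,\chi(\Mod(\Sigma,r)).
\]
The Birman sequence gives
$v_\Sigma(r+1)=(\chi(\Sigma)-r)v_\Sigma(r)$. For the seven surfaces with
$\chi(\Sigma)\ge0$, the first value $v_\Sigma(\chi(\Sigma)+1)$ is
\[
\begin{array}{ccccccc}
\text{sphere}&\text{disc}&N_1&\text{annulus}&\text{M\"obius band}&
\text{torus}&N_2\\[2pt]
1/2&1/2&1/4&1/4&1/4&-1/24&0.
\end{array}
\]
Indeed, $\Mod(S^2,3)=S_3\times\bbZ/2$, the torus with one marked point
has mapping class group $GL(2,\bbZ)$, the group $\Mod(N_1,2)$ has order
$8$, and $\Mod(N_2,1)$ is virtually infinite cyclic; see \cite{Ko} for
the last two. Writing $\chi=\chi(\Sigma)$, we define
\[
F_\Sigma(z)=
\begin{cases}
\chi(\Mod(\Sigma))\,z^{\chi}&\text{if }\chi<0,\\
v_\Sigma(\chi+1)\,z^{\chi}\log z/\chi!&\text{if }\chi\ge0.
\end{cases}
\]
The recursion for $v_\Sigma$ shows that in both cases
\begin{equation}\label{eq:taylor}
F_\Sigma^{(r)}(z)=v_\Sigma(r)\,z^{\chi(\Sigma)-r}\qquad
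\text{for }r>\chi(\Sigma).
\end{equation}

\begin{definition}\label{d:AC}
The formal series $A(z)$ is the sum of $F_\Sigma(z)$ over all surfaces
with nonempty boundary, orientable or not. The series $C(z)$ is the sum
over all closed nonorientable surfaces.
\end{definition}

\subsection{}
The formula for $C$ below is \eqref{eq:GHJ}. We derive it together with
the formula for $A$, which also fixes signs and normalizations. The
argument adapts Kontsevich's proof of \eqref{eq:HZ} in
\cite[Appendix D]{Kn}.

\begin{proposition}\label{p:AC}
We have
\[
A(z)=\frac{z+1}{2}\log z+\sum_{m\ge1}\frac{2^mb_m}{z^{m}},\qquad
C(z)=\frac z4\log z+\sum_{m\ge1}\frac{(1-2^m)b_m}{2\,z^{m}}.
\]
\end{proposition}
\begin{proof}
The logarithmic terms come from the table.

A \emph{M\"obius graph} is a connected graph with all valences at least
$3$, together with a thickening to a bordered surface. Let $\Sigma$ be
bordered, with $\chi(\Sigma)=-m<0$. The decorated Teichm\"uller space of
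$\Sigma$ has dimension $3m$. It has a $\Mod(\Sigma)$-invariant
decomposition into open cells, with one orbit for each M\"obius graph
$R$ whose thickening is $\Sigma$; see \cite{GHJ}, \cite{MW}. If $R$ has
$V$ vertices, it has $V+m$ edges, and the cell has dimension $V+m$ and
stabilizer $\Aut R$. Its codimension is congruent to $V$ modulo $2$.
The dual complex therefore gives
\[
\chi(\Mod(\Sigma))=\sum_R\frac{(-1)^{V}}{|\Aut R|}.
\]
A thickening of an abstract graph, together with a local orientation at
each vertex, is the same as a cyclic order at each vertex and a sign on
each edge. There are $2^V$ choices of local orientations. So the
coefficient of $z^{-m}$ in $A$ is
\[
2^m\sum_{Q}\frac{(-1)^{V}\prod_{x}(\operatorname{val}(x)-1)!}{|\Aut Q|},
\]
where $Q$ runs over connected graphs with $\chi(Q)=-m$ and valences at
least $3$, and $x$ over the vertices of $Q$. By the Feynman expansion,
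the sum over $Q$ is the coefficient of $z^{-m}$ in the asymptotic
expansion of
\[
\log\int_{-\infty}^1 e^{z(t+\log(1-t))}\,dt
=\log\big(e^zz^{-z-1}\Gamma(z+1)\big).
\]
This coefficient is $b_m$. The formula for $A$ follows. In particular,
$A(z)$ and the expansion of $\log\Gamma(z/2+1)$ agree in negative
degrees.

Now let $T(z)$ be the sum of $F_X(z)$ over all closed surfaces $X$. A
bordered surface is a closed surface $X$ with $k\ge1$ holes, and its
mapping class group is $\Mod(X,k)$. By \eqref{eq:taylor} and Taylor's
formula, $T(z+1)-T(z)$ agrees with $A(z)$ in negative degrees. The
logarithmic part of $T$ is $(z^2/4+z/4-1/24)\log z$. These two facts
determine $T$, since the difference operator is injective on
$z^{-1}\bbQ[[z^{-1}]]$.

Let $\mathsf G$ be the Barnes function, so that
$\mathsf G(z+1)=\Gamma(z)\mathsf G(z)$. Modulo polynomials, there are
the classical expansions
\begin{align*}
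\log\mathsf G(z+1)&\sim\Big(\frac{z^2}{2}-\frac1{12}\Big)\log z
+\sum_{h\ge2}\frac{B_{2h}}{2h(2h-2)}\,z^{2-2h},\\
\log\Gamma\Big(\frac{z+1}2\Big)&\sim\frac z2\log z
+\sum_{m\ge1}(1-2^m)b_m\,z^{-m}.
\end{align*}
Half the sum of these two functions has the logarithmic part of $T$. By
the duplication formula, its difference is $\log\Gamma(z/2+1)$ plus a
polynomial. So $T$ is half the sum of the two series. By \eqref{eq:HZ},
the orientable surfaces contribute half of the first series. Hence $C$
is half of the second.
\end{proof}

We record two consequences:
\begin{gather}
v_{N_\nu}(r)=0\quad\text{for even }\nu;\label{eq:vanish}\\
\text{the coefficient of $z^{-m}$ in $A+2C$ is $b_m$, for $m\ge1$}.
\label{eq:dup}
\end{gather}

\section{Periodic Conjugacy Classes}\label{s:classes}

\subsection{Quotient orbifolds}
Let $\gamma$ be an isometry of order $n$ of a closed hyperbolic surface
$X$, and let $\cO=X/\langle\gamma\rangle$. A point stabilizer is
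cyclic, so it is generated by a rotation or by a reflection. Thus $\cO$
is a surface $\Sigma$ whose boundary circles are mirrors, with interior
cone points of orders $d_1,\dots,d_r>1$ and with no corners. We write
$m=-\chi(\Sigma)$. Then
\begin{equation}\label{eq:RH}
u^\gamma=u_n^{-m-r}\prod_{i=1}^ru_{n/d_i},\qquad
-\chi(X)=-n\chi(\cO)=nm+\sum_{i=1}^r\Big(n-\frac n{d_i}\Big).
\end{equation}
Every hyperbolic $2$-orbifold has $\chi(\cO)\le-1/84$, so
$n\le84|\chi(X)|$.

Let $\Lambda$ be the orbifold fundamental group of $\cO$. A
homomorphism from $\Lambda$ to a finite cyclic group is
\emph{admissible} if it is injective on the point stabilizers. An
admissible surjection $\rho:\Lambda\to\bbZ/n$ determines a closed
surface $X_\rho$ with fundamental group $\ker\rho$, and a deck
transformation $\gamma_\rho$ corresponding to $1\in\bbZ/n$.

\begin{lemma}\label{l:orbits}
Fix $n$, $\cO$ and $X$. Let $\mathcal E$ be the set of admissible
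surjections $\rho:\Lambda\to\bbZ/n$ with $X_\rho\cong X$, and let $r_d$
be the number of cone points of order $d$. Then
\[
\sum_{(\gamma)}\chi(Z(\gamma))
=\frac{|\mathcal E|}{n}\cdot\frac{v_\Sigma(r)}{\prod_dr_d!},
\]
where the sum is over the classes of order $n$ in $\Mod(X)$ with
quotient $\cO$.
\end{lemma}
\begin{proof}
By the Dehn--Nielsen--Baer theorem for planar groups \cite{ZVC},
\cite{MS}, we have $\Mod(X)=\Out(\pi_1X)$, and $\Out(\Lambda)$ is the
subgroup of $\Mod(\Sigma,r)$ which preserves the orders of the cone
points. So $\chi(\Out(\Lambda))=v_\Sigma(r)/\prod r_d!$.

The preimage of $\langle\gamma_\rho\rangle$ in $\Aut(\pi_1X)$ is
$\Lambda$, and $\pi_1X$ has trivial centralizer in $\Lambda$. It
follows that the classes in the sum correspond to the orbits of
$\Out(\Lambda)$ on $\mathcal E$. It also follows that the preimage of
$Z(\gamma_\rho)$ in $\Aut(\pi_1X)$ is the stabilizer of $\rho$ in
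$\Aut(\Lambda)$. Hence $Z(\gamma_\rho)/\langle\gamma_\rho\rangle$ is
the stabilizer of $\rho$ in $\Out(\Lambda)$, and $\chi(Z(\gamma_\rho))$
is $\chi(\Out(\Lambda))/n$ times the size of the orbit of $\rho$.
\end{proof}

\subsection{Counting covers}
Let $\omega:\Lambda\to\bbZ/2$ be the orientation character. It is
trivial exactly when $\Sigma$ is closed and orientable. From now on we
assume that $\omega$ is nontrivial. This means that either $X_\rho$ is
nonorientable, or $X_\rho$ is orientable and $\gamma_\rho$ reverses the
orientation. The second alternative holds when
$\ker\rho\subset\ker\omega$, that is, when $n$ is even and
$\rho\equiv\omega\pmod2$.

For a positive integer $f$, let $\alpha(f)$ be the number of admissible
homomorphisms $\Lambda\to\bbZ/f$. Let $\alpha'(f)$ be the number of
admissible homomorphisms $\Lambda\to\bbZ/2f$ which reduce to $\omega$
modulo $2$. We denote by $\varphi$ and $\mu$ the functions of Euler and
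M\"obius.

\begin{lemma}\label{l:count}
Both $\alpha(f)$ and $\alpha'(f)$ vanish unless every $d_i$ divides
$f$. If every $d_i$ divides $f$, put
$\epsilon=\prod_i(-1)^{f/d_i}$. Then $\alpha(f)$ and $\alpha'(f)$ are
equal to $f^{m+1}\prod_i\varphi(d_i)$ times the following factors:
\[
\begin{array}{l|cc|cc}
&\multicolumn{2}{c|}{\alpha(f)}&\multicolumn{2}{c}{\alpha'(f)}\\
&f\text{ odd}&f\text{ even}&f\text{ odd}&f\text{ even}\\ \hline
\Sigma\text{ bordered}&0&1&1&0\\
\Sigma\text{ closed}&1&1+\epsilon&1&1+(-1)^m\epsilon.
\end{array}
\]
\end{lemma}
\begin{proof}
The rotation about the $i$th cone point must go to an element $x_i$ of
order $d_i$. For $\alpha'$ this element must also be even, so
$x_i=2y_i$ with $y_i\in\bbZ/f$ of order $d_i$. In both cases we need
$d_i\mid f$, and then there are $\prod\varphi(d_i)$ choices. We fix one
of them. Note that for even $f$, an element of order $d$ in $\bbZ/f$
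has the parity of $f/d$.

\smallskip
\noindent{\bf Case 1.} $\Sigma$ is bordered. The abelianization of
$\Lambda$ is the direct sum of $\bbZ^{m+1}$, the groups $\bbZ/d_i$, and
one copy of $\bbZ/2$ for each mirror. Each reflection must go to the
element of order two. For $\alpha$ this requires $f$ to be even. For
$\alpha'$ the element is $f\in\bbZ/2f$, and it must be odd. Each of the
$m+1$ free generators has $f$ possible images in either count.

\smallskip
\noindent{\bf Case 2.} $\Sigma=N_{m+2}$. The images
$a_1,\dots,a_{m+2}$ of the crosscap generators are subject only to
$2\sum a_j+\sum x_i=0$. Choose $a_1,\dots,a_{m+1}$, in $f^{m+1}$ ways.

For $\alpha$, there is one solution $a_{m+2}$ if $f$ is odd. If $f$ is
even, there are two solutions when $\sum x_i$ is even, and none
otherwise.

For $\alpha'$, the $a_j$ are odd residues modulo $2f$, and the equation
is $\sum a_j+\sum y_i\equiv0\pmod f$. If $f$ is odd, reduction modulo
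$f$ is a bijection from the odd residues onto $\bbZ/f$, so there is one
solution. If $f$ is even, it is two-to-one onto the odd residues modulo
$f$. So there are two solutions when $m+\sum y_i$ is even, and none
otherwise.
\end{proof}

By M\"obius inversion over the subgroups of $\bbZ/n$, the number of
admissible surjections onto $\bbZ/n$, and the number of those with
$X_\rho$ orientable, are respectively
\begin{equation}\label{eq:surj}
\sum_{lf=n}\mu(l)\,\alpha(f)\qquad\text{and}\qquad
\sum_{2lf=n,\ l\text{ odd}}\mu(l)\,\alpha'(f).
\end{equation}
Only odd $l$ occur in the second sum, because the image of a
homomorphism which reduces to $\omega$ has odd index. Neither number
depends on $\Sigma$, except through $m$ and the presence of a boundary.

\section{The generating function}\label{s:formula}

\subsection{The exact formula}
Define linear forms
\[
\beta_f=\frac1f\sum_{d\mid f}\varphi(d)\,u_{f/d},\qquad
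\beta_f^-=\frac1f\sum_{d\mid f}(-1)^{f/d}\varphi(d)\,u_{f/d},
\]
the second one for even $f$ only. Each of them is of the form
$\beta=z+y$, where $z=u_f/f$ and $y$ is the sum of the terms with
$d>1$. For $F=A$ or $F=C$, as given in Proposition \ref{p:AC}, we
define $F(\beta)$ to be the part of negative degree of the Taylor
series $\sum_rF^{(r)}(z)y^r/r!$. Here $\log z$ has degree $0$, so no
logarithms survive. Let $\psi_l$ be the substitution
$u_j\mapsto u_{lj}$, and put
\begin{align*}
\Phi&=\sum_{l\ge1}\frac{\mu(l)}{l}\,\psi_l\Big[\sum_{f\ge1}C(\beta_f)
+\sum_{f\text{ even}}A(\beta_f)+\sum_{f\text{ even}}C(\beta_f^-)\Big],\\
\Psi&=\sum_{l\text{ odd}}\frac{\mu(l)}{2l}\,\psi_{2l}
\Big[\sum_{f\ge1}C(\beta_f)
+\sum_{f\text{ odd}}A(\beta_f)-\sum_{f\text{ even}}C(\beta_f^-)\Big].
\end{align*}
A subscript will denote the homogeneous component of that degree.

\begin{theorem}\label{t:main}
The homogeneous components of $\Phi$ and $\Psi$ are Laurent
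polynomials.
\begin{enumerate}
\item For $g\ge3$,
\[
\sum_{k\ge0}\ch_k(N_g)=(\Phi-\Psi)_{2-g}\big|_{u_j=1+p_j}.
\]
In particular,
\[
\sum_{k\ge0}\EP_{g,k}\,q^k=(\Phi-\Psi)_{2-g}\big|_{u_j=1+q^j}.
\]
\item For $h\ge2$, the Lefschetz number of complex conjugation on
$H^*(\cM_{h,k}/S_k,\bbQ)$ is the coefficient of $q^k$ in
$2\Psi_{2-2h}\big|_{u_j=1+q^j}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider all pairs $(X,(\gamma))$ with $\chi(X)<0$ for which $\omega$
is nontrivial. We claim that the sum of $\chi(Z(\gamma))u^\gamma$ over
these pairs is $\Phi$, and that the pairs with $X$ orientable
contribute $\Psi$.

We use Lemma \ref{l:orbits}. A multiset of cone orders has
$r!/\prod r_d!$ orderings, so we may sum over ordered tuples
$(d_1,\dots,d_r)$ with the weight $v_\Sigma(r)/r!$. Insert the first
sum in \eqref{eq:surj}, and fix $\Sigma$, $l$ and $f$, with $n=lf$. By
\eqref{eq:RH}, a summand $1$ in the table of Lemma \ref{l:count}
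contributes the part of negative degree of
\begin{equation}\label{eq:block}
\frac{\mu(l)}{n}\,f^{m+1}\sum_{r>-m}\frac{v_\Sigma(r)}{r!}\,u_n^{-m-r}
\Big(\sum_{d\mid f,\ d>1}\varphi(d)\,u_{n/d}\Big)^r .
\end{equation}
Indeed, the monomial attached to a tuple has degree $n\chi(\cO)$, which
is negative exactly when $\cO$ is hyperbolic. By \eqref{eq:taylor},
this contribution is $\frac{\mu(l)}{l}\psi_lF_\Sigma(\beta_f)$; the
terms of the Taylor series with $r\le\chi(\Sigma)$ have nonnegative
degree and play no role. A summand $\epsilon$ in the table gives the
same expression with $\beta_f^-$ in place of $\beta_f$. Summing over
$\Sigma$, $l$ and $f$, we obtain $\Phi$.

For orientable $X$ we use the second sum in \eqref{eq:surj}. Now
$n=2lf$, and \eqref{eq:block} gives
$\frac{\mu(l)}{2l}\psi_{2l}F_\Sigma(\beta_f)$. By \eqref{eq:vanish}, we
may replace $(-1)^m\epsilon$ by $-\epsilon$ in the table. Summing, we
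obtain $\Psi$. This proves the claim. In a given degree $n$ is bounded,
and then so are $m$ and $r$ by \eqref{eq:RH}. So each component is a
finite sum.

It follows that
\begin{equation}\label{eq:classes}
(\Phi-\Psi)_{2-g}=\sum_{(\gamma)\subset\Mod(N_g)}\chi(Z(\gamma))\,u^\gamma,
\end{equation}
and Proposition \ref{p:marked} gives (1).

For (2), let $X$ be orientable of genus $h$, and let
$\operatorname{sgn}$ be the character of $\Mod(X)$ given by its action
on the orientation. The Lefschetz number in question is
\[
\EP(\Mod(X,k),\bbQ)-\EP(\Mod(X,k),\operatorname{sgn}).
\]
Twisting by $\operatorname{sgn}$ multiplies the term of $\gamma$ in the
proof of Proposition \ref{p:marked} by $\operatorname{sgn}(\gamma)$.
So the difference is twice the sum over the orientation reversing
classes, and we apply the claim.
\end{proof}

The moduli spaces of dividing real curves correspond to the groups
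$\Mod(X,k)$ with $X$ orientable. For $h\ge2$ their Euler characteristic
is the average of the number in (2) and of $\chi(\cM_{h,k}/S_k)$, which
is given in \cite{Go}.

\subsection{Examples}
For $g=3$ we get
\[
(\Phi-\Psi)_{-1}=-\frac1{24u_1}-\frac{u_1^3}{24u_2^2}+\frac{u_1}{2u_2}
+\frac{u_1^2}{6u_3}+\frac{u_1u_2}{4u_4}+\frac{u_2u_3}{6u_6}.
\]
The terms match the torsion classes of $\Mod(N_3)=GL(2,\bbZ)$: the two
central elements, the reflections (two classes), and the elements of
orders $3$, $4$ and $6$. The first values for closed surfaces are
\[
\begin{array}{c|cccccc}
g&3&4&5&6&7&8\\ \hline
\EP_{g,0}&1&1&2&1&2&1.
\end{array}
\]
Part (2) gives the Lefschetz numbers $1,1,2$ for $\cM_2,\cM_3,\cM_4$.
This is consistent with the rational acyclicity of $\cM_2$, and with
the cohomology of $\cM_3$ and $\cM_4$ computed in \cite{L} and
\cite{T}.

\section{Asymptotics}\label{s:asymptotics}

We fix $k\ge0$. All implied constants may depend on $k$.

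\begin{theorem}\label{t:asymptotics}
As $g\to\infty$, the Euler characteristic $\EP_{g,k}$ satisfies
\eqref{eq:odd} for odd $g$, and \eqref{eq:even} for even $g$.
\end{theorem}

By Proposition \ref{p:marked}, $\EP_{g,k}=\sum_nE_n$, where $E_n$ is
the sum of
\[
\chi(Z(\gamma))\cdot[q^k]\prod_j(1+q^j)^{\chi_j(\gamma)}
\]
over the classes of order $n$ in $\Mod(N_g)$, and $[q^k]$ extracts the
coefficient of $q^k$. Recall that $E_n=0$ for $n>84g$.

\subsection{The odd genus case}
We begin with a rough estimate, valid in both parities.

\begin{lemma}\label{l:bound}
We have $|E_n|\le g^{g/n}e^{O(g)}$, uniformly in $n$.
\end{lemma}
\begin{proof}
The surface $\Sigma$ is not a sphere, so $m\ge-1$. Then \eqref{eq:RH}
gives $m\le g/n$ and $r\le2g/n+2$. In particular
$\sum_j|\chi_j(\gamma)|=O(g)$, and the coefficient of $q^k$ is
$O(g^k)$.

By the remark after \eqref{eq:surj}, we can add up the weights
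$v_\Sigma(r)/r!$ of all bordered $\Sigma$ with a given $m$ before
estimating. By Proposition \ref{p:AC} and \eqref{eq:b}, for $m\ge1$ the
result is at most $m!\,\big|\binom{-m}{r}\big|\le g^{g/n}2^{m+r}$ in
absolute value. The same holds for the weight of the closed $\Sigma$.
For $m\le0$ the weights are bounded.

By Lemma \ref{l:count}, the number of admissible homomorphisms to
$\bbZ/n$, summed over $(d_1,\dots,d_r)$, is at most
\[
2n^{m+r+1}\le2n^3\,n^{3g/n}=e^{O(g)}.
\]
There are $O(g^2)$ pairs $(m,r)$, and the lemma follows.
\end{proof}

The identity contributes $E_1=\chi(G_{g,0})\binom{2-g}{k}$. For odd
$g$, \eqref{eq:GHJ} and \eqref{eq:b} show that this is
\[
(-1)^{k+(g-1)/2}\,\frac{(g+k-3)!}{2\,k!\,\pi^{g-1}}\,
(1-2^{2-g})\,\zeta(g-1).
\]
The other $E_n$ add up to at most $g^{g/2}e^{O(g)}$ in absolute value.
This proves \eqref{eq:odd}.

\subsection{The even genus case}
Let $g=2s+2$. Now $E_1=0$, and the $E_n$ with $n\ge3$ add up to at most
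$g^{g/3}e^{O(g)}$ in absolute value. So it is enough to prove
\eqref{eq:even} for $E_2$. We write $(s)_j=s(s+1)\cdots(s+j-1)$.

\begin{lemma}\label{l:laplace}
Fix an integer $a\ge0$ and a complex number $\eta$ with $\Rea\eta>0$.
Then, as $s\to\infty$,
\[
\sum_{j\ge0}\frac{(s)_j\,\eta^{2j}}{(2j)!}\,(2j)^a
=\tfrac12\,(\eta\sqrt s)^a\,e^{\eta\sqrt s+\eta^2/8}\,
\big(1+O(s^{-1/2})\big).
\]
\end{lemma}
\begin{proof}
By induction on $a$, we may replace $(2j)^a$ by
$2j(2j-1)\cdots(2j-a+1)$. We have $(s)_j=\int_0^\infty t^{2j}D(t)\,dt$,
where $D(t)=2t^{2s-1}e^{-t^2}/\Gamma(s)$. So the sum becomes
\[
\tfrac12\int_0^\infty(\eta t)^a
\big(e^{\eta t}+(-1)^ae^{-\eta t}\big)D(t)\,dt .
\]
The part with $e^{-\eta t}$ is $O(s^{a/2})$, which is negligible. In
the other part put $t=\sqrt s+x$. By Stirling's formula,
\[
D(t)=\sqrt{2/\pi}\,\big(1+O(s^{-1})\big)
\exp\Big((2s-1)\log\big(1+x/\sqrt s\big)-2\sqrt s\,x-x^2\Big).
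\]
The exponent is at most $1-x^2$ for all $x>-\sqrt s$. For
$|x|\le s^{1/6}$ it is $-2x^2+O((1+|x|^3)s^{-1/2})$. Hence
\[
\int_0^\infty t^ae^{\eta t}D(t)\,dt=s^{a/2}e^{\eta\sqrt s}
\Big(\sqrt{2/\pi}\int_{\bbR}e^{\eta x-2x^2}dx+O(s^{-1/2})\Big).
\]
The first term in the parentheses equals $e^{\eta^2/8}$.
\end{proof}

For an involution, \eqref{eq:RH} reads $2s=2m+r$. So $r=2j$ is even,
$m=s-j$, and $u^\gamma=u_1^ru_2^{-s-r/2}$. Put
\[
R(s,r)=[q^k]\,(1+q)^r(1+q^2)^{-s-r/2}.
\]
This is a polynomial in $s$ and $r$. Give $s$ weight $2$ and $r$ weight
$1$. In the logarithm of $(1+q)^r(1+q^2)^{-s-r/2}$, every term other
than $rq-sq^2$ has weight less than its degree in $q$. Therefore
\begin{equation}\label{eq:hermite}
R(s,r)=\frac{(2s)^{k/2}}{k!}\He_k\Big(\frac r{\sqrt{2s}}\Big)
+\text{terms of weight less than }k.
\end{equation}

We apply Lemma \ref{l:count} and \eqref{eq:surj} with $n=2$. For
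bordered $\Sigma$, the number of admissible surjections with $X_\rho$
nonorientable is $2^{m+1}$ if $r>0$, and $2^{m+1}-1$ if $r=0$. For
closed $\Sigma$ it is twice as large in both cases. So $A$ and $C$
enter through $A+2C$. By Lemma \ref{l:orbits} and \eqref{eq:dup},
\[
E_2=\sum_{j=0}^{s-1}2^{s-j}\,b_{s-j}\binom{j-s}{2j}R(s,2j)
-\tfrac12\,b_sR(s,0)+O(s^k).
\]
The last term accounts for $m=0$ and $m=-1$. Let
$M=(s-1)!\,\pi^{-s-1}$. By \eqref{eq:b}, the middle term is
$O(2^{-s}s^kM)$, and the sum equals
\begin{equation}\label{eq:E2}
M\,\Ima\Big(i^s\sum_{j=0}^{s-1}\zeta(s-j+1)\,
\frac{(s)_j\,(-i\pi)^j}{(2j)!}\,R(s,2j)\Big).
\end{equation}

We replace $\zeta(s-j+1)$ by $1$, and extend the sum to all $j\ge0$. We
have $\zeta(s-j+1)-1\le2^{j-s+1}$ for $j<s$, and $1\le2^{j-s+1}$ for
$j\ge s$. So the error is at most
\[
2^{1-s}M\sum_{j\ge0}\frac{(s)_j\,(2\pi)^j}{(2j)!}\,|R(s,2j)|
\le2^{-s}e^{O(\sqrt s)}M,
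\]
by Lemma \ref{l:laplace} with $\eta=\sqrt{2\pi}$.

Next we take $\eta=\sqrt2\,\xi$, so that $\eta^2=-i\pi$, and apply
Lemma \ref{l:laplace} to each monomial of $R$. With
\eqref{eq:hermite}, this gives
\[
E_2=\frac{M\,(2s)^{k/2}}{2\,k!}\,
\Ima\Big(i^s\,e^{\xi\sqrt{2s}-i\pi/8}\,
\big(\He_k(\xi)+O(s^{-1/2})\big)\Big).
\]
Finally, $i^s=-i\,e^{i\pi g/4}$ and
$\xi\sqrt{2s}=(1-i)\sqrt{\pi g}/2+O(g^{-1/2})$. Substituting, we obtain
\eqref{eq:even}. Theorem \ref{t:asymptotics} is proved. \qed

\begin{remark}\label{r:twist}
{\rm An involution has trace $1-r$ on $H_1(N_g,\bbQ)$, by the Lefschetz
formula. So its determinant there is $(-1)^{m+r}$. In the nonzero terms
of \eqref{eq:E2}, $m$ is odd and $r$ is even. Thus, for even $g$, the
whole main term comes from elements of determinant $-1$. By Proposition
\ref{p:brown}, the subgroup of determinant $1$ has ordinary Euler
characteristic at most $g^{g/3}e^{O(g)}$ in absolute value. Up to an
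error of this size, $2\EP_{g,0}$ is the Lefschetz number of the other
coset acting on the cohomology of that subgroup.}
\end{remark}

\subsection{Applications}
Let $t_{g,k}=\dim H^*(G_{g,k},\bbQ)$. This is the total Betti number of
the moduli space of nondividing real curves of genus $g+k-1$ with $k$
ovals.

\begin{corollary}\label{c:betti}
Fix $k\ge0$.
\begin{enumerate}
\item For odd $g$, $\log t_{g,k}=g\log g+O(g)$.
\item For even $g$ and $k\ge1$,
\[
\tfrac12\,g\log g-O(g)\le\log t_{g,k}\le g\log g+O(g).
\]
\item For $k=0$, the inequalities in {\rm(2)} hold for all even $g$
outside a set which has $O(\sqrt x)$ elements up to $x$.
\end{enumerate}
\end{corollary}
\begin{proof}
The fibration $BG_{g,k}\to BG_{g,0}$ has fiber $\Conf_k(N_g)/S_k$. The
fiber has the homotopy type of a finite complex, with Euler
characteristic $\binom{2-g}{k}\ne0$. By the transfer of \cite{BG}, the
pullback is injective in rational cohomology. So
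\begin{equation}\label{eq:transfer}
t_{g,k}\ge t_{g,0}.
\end{equation}

For the upper bounds we may therefore assume $k\ge1$. Let $m=g+k-2$. By
the cell decomposition in the proof of Proposition \ref{p:AC},
$t_{g,k}$ is at most the number of M\"obius graphs of Euler
characteristic $-m$. Each of these is obtained from a trivalent one by
contracting a subset of its $3m$ edges. The sum of $1/|\Aut R|$ over
the trivalent ones is at most $2^m(6m-1)!!/(3^{2m}(2m)!)$. Moreover
$|\Aut R|\le12m$, since $\Aut R$ acts freely on the sides of the
half-edges. So the number of graphs is at most $m^me^{O(m)}$.

The lower bound in (1) follows from \eqref{eq:odd}.

For (2), we first show that $\He_k(\xi)$ is not real. Write $\He_k(x)$
as $P(x^2)$ or $xP(x^2)$, according to the parity of $k$. All
coefficients of $P$ are nonzero integers, and $\xi^2=-i\pi/2$. If $k$
is even, then $\deg P\ge1$, and $\Ima\He_k(\xi)$ is the value at $\pi$
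of a nonzero rational polynomial. If $k$ is odd, the same is true of
\[
\frac2{\sqrt\pi}\Ima\He_k(\xi)=\Ima P(\xi^2)-\Rea P(\xi^2),
\]
where the polynomial has constant term $-P(0)$. Since $\pi$ is
transcendental, $\Ima\He_k(\xi)\ne0$.

It follows that $\cos\theta$ and $\Rea(\He_k(\xi)e^{i\theta})$ have no
common real zero. So the larger of their absolute values is bounded
below by a positive constant. By \eqref{eq:transfer},
$t_{g,k}\ge\max(|\EP_{g,0}|,|\EP_{g,k}|)$, and \eqref{eq:even} gives
(2).

For (3), \eqref{eq:even} gives the lower bound whenever
$|\cos\theta_g|\ge Kg^{-1/2}$, for a suitable constant $K$. If $g$ runs
through a residue class modulo $8$, then modulo $2\pi$ the phase
$\theta_g$ is a constant minus $\sqrt{\pi g}/2$. This function
decreases by steps of order $g^{-1/2}$, so each zero of the cosine
accounts for a bounded number of exceptional $g$. For $g\le x$ it
passes $O(\sqrt x)$ zeros.
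\end{proof}

By \cite{W}, the stable rational cohomology of $G_{g,0}$ is a
polynomial algebra with one generator in each degree $4i$, $i\ge1$.
Since Teichm\"uller space has dimension $3g-6$, these classes generate
a subring of $H^*(G_{g,0},\bbQ)$ of dimension $e^{O(\sqrt g)}$. So, for
the genera covered by Corollary \ref{c:betti}, this subring is a
superexponentially small part of the cohomology. By \eqref{eq:odd}, for
large $g\equiv3\pmod4$ the cohomology in odd degrees alone has
dimension $g^ge^{O(g)}$.

\end{document}
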